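\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hX}{\hat X}
\newcommand{\tX}{\tilde X}

\begin{document}

\title{\bf A Conditional Mean-field Control Problem with Signalling: Optimality of Linear Controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a linear-quadratic control problem whose dynamics and cost depend on the conditional expectation of the state given a noisy observation. A controller who sees the state can signal to the observer through the dynamics. This is the information pattern of Witsenhausen's counterexample, so one might expect nonlinear controls to beat linear ones. We prove that in continuous time, for scalar states with constant coefficients and running costs, they do not, however strong the coupling. For the long-run average cost, a linear feedback is optimal for any number of interacting agents. For one informed agent, under a sign condition on the mean-field term, it is the unique optimal control on every finite horizon. The finite-horizon result holds in any dimension under a single-crossing condition on the data. The proofs rest on a sharp bound for the distance between the gain of a nonlinear filter and the Kalman gain. Two examples show that a terminal cost, or a second state variable, can make every linear control worse than the optimum by an arbitrarily large factor.
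\end{abstract}

\noindent{\it AMS Mathematics subject classification:} 93E20, 93E11, 49N10, 93A14.

\section{Introduction}

This paper is concerned with the controlled state-observation system
\begin{equation}\label{sys}
\begin{cases}
dX_t=(AX_t+\bar A\hX_t+Bu_t+\bar Bv_t)\,dt+\sigma\,dW^1_t, & X_0=x\in\mathbb R^d,\\
dY_t=CX_t\,dt+dW^2_t, & Y_0=0,
\end{cases}
\end{equation}
where $\hX_t=\E[X_t|\cF^Y_t]$. The control $v$ must be adapted to the observation $Y$, whereas $u$ may depend on the whole past of both $X$ and $Y$. Writing $\tX=X-\hX$ and $|z|_Q^2=z^\top Qz$, the two controllers jointly minimize
\begin{equation}\label{cost}
J=\E\Big[\int_0^T\big(|X_t|_Q^2+|\tX_t|_{Q_1}^2+|u_t|_R^2+|v_t|_{\bar R}^2\big)dt+|X_T|_H^2+|\tX_T|_{H_1}^2\Big].
\end{equation}
The conditioning filtration is generated by the solution, so \eqref{sys} is a closed-loop conditional mean-field equation of the kind studied by Buckdahn, Li and Ma \cite{BLM,BLM2}. The general problem posed in \cite{BLM} lets the control use the state as well as the observation. The analysis there, which gives well-posedness and necessary conditions for nonlinear coefficients, treats controls adapted to $Y$. For such controls, \eqref{sys}--\eqref{cost} is solved by the separation principle. Once $u$ sees the state, it changes what $Y$ reveals. A nonlinear $u$ then makes the filter non-Gaussian, and completing squares no longer identifies the optimum.

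The financial motivation of \cite{BLM} leads naturally to this situation. Let $X$ be the value of a firm, known to its manager and seen by investors only through $Y$. The manager's effort $u$ improves the firm, and it also moves the market estimate $\hX$, on which the investment $v$ depends. With $N$ firms, whose managers each know only their own firm, one obtains a system coupled through the estimates $\E[X^j_t|\cF^Y_t]$, as in the $N$-investor model of \cite{BLM}. Related linear models of insider trading and persuasion appear in \cite{MSZ,ABCC}. The basic question is whether a manager can gain by encoding information nonlinearly.

In decentralized control this question is classical. Linear controls are optimal when information is partially nested \cite{HC}. Our problem is not of that type, because $u$ affects what the second controller sees while depending on what he does not see. For this very pattern Witsenhausen \cite{W} gave a scalar two-stage example in which nonlinear controls do better, and the gain can be an unbounded factor \cite{MS}. See \cite{LL} for recent work on linear optimality in that example. Linear controls are known to be optimal in certain problems where the message has a channel of its own (\cite{BB,TSM} and \cite[Ch.~16]{LS}), and when the state is transmitted either exactly or not at all \cite{AON}. Signalling through the plant is studied in \cite{CG}, and coupled forward and backward Riccati equations arise in the design of linear laws \cite{LQZX}.

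The closest work is that of Park and Sahai \cite{PS}, on a scalar discrete-time plant with two controllers who do not share their observations. They show that linear controls can lose an unbounded factor when the dynamics are fast, and lose at most a constant factor when they are slow. We know of no earlier exact solution of \eqref{sys}--\eqref{cost} over all controls.

Our objective is to give such a solution and to locate its limits. We prove the following.
\begin{enumerate}
\item In any dimension, under a single-crossing condition on the data, the problem has a unique optimal control, and it is a linear feedback (Theorem \ref{main}). For a scalar state with constant coefficients, running costs and $\bar A\le0$, the condition holds for all parameters and all horizons (Corollary \ref{scalar}).
\item For $N$ agents with scalar states, coupled in an arbitrary way through the public estimates and the cost, a linear decentralized feedback minimizes the long-run average cost (Theorem \ref{agents}).
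\item With a terminal cost on the estimation error, or with a second state variable, all linear controls can be worse than the optimum by an arbitrarily large factor (Theorem \ref{counter}).
\end{enumerate}
No smallness of the coupling is assumed in the first two results. They are confined to linear dynamics with uncontrolled volatility, and we do not claim that the condition in higher dimensions is necessary.

The main tool is Theorem \ref{gain}. It says that an adapted perturbation of the signal's drift moves the filter gain, in a weighted $L^2$ norm, by no more than the size of the perturbation. Its proof combines the information formula of \cite{D,KZZ}, F\"ollmer's entropy formula \cite{Fo,Le}, and the volume argument behind data-rate theorems \cite{NE}. Entropy balances for filters go back to \cite{COC,MN}. For a constant signal, the weighted norm that we use appears in a representation of relative entropy in \cite{EMZ}. The estimate reduces optimality to one matrix inequality between the solutions of a forward-backward Riccati system, which we prove by a monotonicity argument.

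Section 2 contains the formulation and the facts we need from filtering theory. Section 3 proves the estimate for the filter, and Section 4 studies the Riccati system. Section 5 solves the control problem, Section 6 treats $N$ agents, and Section 7 gives the counterexamples.

\section{Preliminaries}

For matrices, $|\cdot|$ is the Hilbert--Schmidt norm, $\preceq$ is the positive semidefinite order, and $\sigma^+$ is the pseudo-inverse. We write $\F^Y$ for the augmented filtration of $Y$, and $L^2_{\F}$ for the $\F$-progressive processes $\xi$ with $\E\int_0^T|\xi_t|^2dt<\infty$. A hat denotes the optional projection on $\F^Y$, and
\[
V_t=\E[\tX_t\tX_t^\top|\cF_t^Y]
\]
is the conditional covariance. Relative entropy is denoted by $D(\cdot\|\cdot)$, the law of $\xi$ by $\cL(\xi)$, and Wiener measure in any dimension by $\W$. Time arguments are usually omitted. As in \cite{BLM}, we use the weak formulation.

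\begin{defn}\label{adm}
An \emph{admissible control} consists of a filtered probability space $(\Omega,\cF,\mathbb P;\F)$, an $\F$-Brownian motion $(W^1,W^2)$, and processes $X,Y,u,v$ such that

(i) $X$ and $Y$ are continuous and adapted, $X,u\in L^2_\F$, and $v\in L^2_{\F^Y}$;

(ii) the equations \eqref{sys} hold.
\end{defn}

Thus $u$ may be any nonlinear, history-dependent and randomized rule. Common randomization is obtained by adding zero rows to $C$. We put
\[
\Sigma=\sigma\sigma^\top,\qquad M=C^\top C,\qquad \Lambda=BR^{-1}B^\top,\qquad \bar\Lambda=\bar B\bar R^{-1}\bar B^\top .
\]
The following assumption is in force throughout.

\begin{assum}\label{standing}
(i) The coefficients are deterministic and continuous in $t$, with $R,\bar R\succ0$ and $Q,Q_1,H,H_1\succeq0$.

(ii) If $\dot\psi=-A^\top\psi$ and $\sigma^\top\psi=0$ on $[0,t]$ for some $t>0$, then $\psi=0$.

(iii) There is a constant $\theta>0$ such that $\theta\Lambda_t\preceq\Sigma_t$ for all $t$.
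\end{assum}

Conditions (ii) and (iii) hold whenever $\Sigma\succ0$. For constant coefficients, (ii) is the controllability of $(A,\sigma)$. By (iii), the matrix $\sqrt\theta BR^{-1/2}$ is the product of $\sigma$ and a contraction, so that
\begin{equation}\label{price}
Bz=\sigma(\sigma^+Bz),\qquad \theta\,|\sigma^+Bz|^2\le|z|_R^2\qquad\text{for all }z .
\end{equation}
Let $\Pi\succeq0$ solve the usual Riccati equation
\begin{equation}\label{Pi}
-\dot\Pi=(A+\bar A)^\top\Pi+\Pi(A+\bar A)+Q-\Pi(\Lambda+\bar\Lambda)\Pi,\qquad \Pi_T=H,
\end{equation}
and define
\begin{equation}\label{F}
A^0=A-\Lambda\Pi,\qquad F=Q_1+\Pi\bar\Lambda\Pi-\Pi\bar A-\bar A^\top\Pi .
\end{equation}
Lemma \ref{square1} will show that $F$ is the effective cost of the estimation error. Our finite-horizon result uses the following single-crossing condition.

\begin{assum}\label{cross}
We have $F\succeq0$, and there is $t_*\in[0,T]$ such that

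(i) $\theta\Lambda_t=\Sigma_t$ and $F_t\succeq\theta M_t$ for $t<t_*$;

(ii) $F_t\preceq\theta M_t$ for $t>t_*$, and $H_1=0$ if $t_*<T$.
\end{assum}

\begin{rem}
In \cite{BLM} the coefficients depend on the law of $\hX_t$, which in the linear case gives a drift term $\check A\,\E X_t$. Such a term can be added by the usual splitting \cite{Yo}. The means of $X,u,v$ solve a deterministic control problem, the centred processes solve \eqref{sys} with $x=0$, and $J$ is the sum of the two costs. The optimal control found below is centred when $x=0$, so the two parts can be minimized separately.
\end{rem}

We now recall some standard facts (\cite[Ch.~7]{LS}, \cite{Fo,Le}). Let $\xi=W+\int_0^\cdot b_t\,dt$, where $W$ is an $\F$-Brownian motion and $b\in L^2_\F$. Put $b^\xi_t=\E[b_t|\cF^\xi_t]$.

\smallskip
(F1) The innovation $\xi-\int_0^\cdot b^\xi_t\,dt$ is an $\F^\xi$-Brownian motion.

(F2) We have $2D(\cL(\xi)\|\W)=\E\int_0^T|b_t^\xi|^2dt$. If $\zeta$ is $\cF_0$-measurable, then
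\[
2D\big(\cL(\zeta,\xi)\,\big\|\,\cL(\zeta)\otimes\W\big)\le\E\int_0^T|b_t|^2dt .
\]

(F3) If $b$ is a nonanticipating functional of $\xi$, then $\cL(\xi)$ has the density
\[
\mathbf 1_{\{\int_0^T|b|^2dt<\infty\}}\exp\Big(\int_0^Tb\cdot d\xi-\frac12\int_0^T|b|^2dt\Big)
\]
with respect to $\W$.

\smallskip
We shall apply these to systems of the generic form
\begin{equation}\label{gen}
dX=(\cA X+\phi+\sigma w)\,dt+\sigma\,dW^1,\qquad dY=(CX+\chi)\,dt+dW^2,
\end{equation}
with $X_0=x$ and $Y_0=0$. Here $\cA$ is deterministic and continuous, $w\in L^2_\F$, and $\phi,\chi\in L^2_{\F^Y}$. By \eqref{price}, every admissible control gives such a system. The filtering equation \cite[Theorem 8.1]{LS} reads
\begin{equation}\label{FKK}
d\hX=(\cA\hX+\phi+\sigma\hat w)\,dt+K\,dI,\qquad K=VC^\top,
\end{equation}
where $I$ is the innovation of $Y$. Its martingale part is square integrable, because $\hX$ and the drift are.

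Let $Z$ be a symmetric $C^1$ matrix function. Since $\E|\tX|_Z^2=\E|X|_Z^2-\E|\hX|_Z^2$, and $\tX_t$ is orthogonal to $L^2(\cF^Y_t)$, It\^o's formula applied to \eqref{gen} and \eqref{FKK} gives, for a.e.\ $t$,
\begin{equation}\label{moment}
\frac{d}{dt}\E|\tX|_Z^2=\E\big[\tX^\top(\dot Z+\cA^\top Z+Z\cA)\tX+2\tX^\top Z\sigma w\big]+\tr(Z\Sigma)-\E\tr(K^\top ZK).
\end{equation}

\section{An Entropy Estimate for the Filter}

When $w=0$, the gain $K$ in \eqref{FKK} is the Kalman gain $PC^\top$, where
\begin{equation}\label{ric}
\dot P=\cA P+P\cA^\top+\Sigma-PMP,\qquad P_0=0 .
\end{equation}
For general $w$ it is random and satisfies no closed equation. The next theorem controls the difference, with a constant that does not depend on the horizon, the dimension or the stability of $\cA$.

\begin{thm}\label{gain}
Let $(X,Y)$ satisfy \eqref{gen}, and suppose that the solution of \eqref{ric} satisfies $P_t\succ0$ for $t>0$. Then
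\begin{equation}\label{gainest}
\E\int_0^T\big|P_t^{-1/2}(V_t-P_t)C_t^\top\big|^2dt\le\E\int_0^T|w_t|^2dt .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1 (Change of drift).} Let $\eps>0$, and let $\zeta\sim N(0,\eps\,\mathrm{Id})$ be independent of $\cF_T$. Enlarge $\F$ so that $\zeta$ is known at time $0$. The observation is left unchanged. Let $\dot\Phi=\cA\Phi$ with $\Phi_0=\mathrm{Id}$, and set
\[
X^\eps=X+\Phi\zeta,\qquad \tX^\eps=X^\eps-\hX,\qquad P^\eps=P+\eps\Phi\Phi^\top,\qquad Z=(P^\eps)^{-1}.
\]
Then $\dot P^\eps=\cA P^\eps+P^\eps\cA^\top+\Sigma-PMP$. With
\[
W^\eps=W^1+\int_0^\cdot(w-\sigma^\top Z\tX^\eps)\,dt
\]
the state equation becomes
\[
dX^\eps=\big((\cA+\Sigma Z)X^\eps+\phi-\Sigma Z\hX\big)dt+\sigma\,dW^\eps .
\]
Let $\Psi$ be the fundamental matrix of $\cA+\Sigma Z$, with $\Psi_0=\mathrm{Id}$. The processes $\phi$ and $\hX$ are functionals of $Y$. The integral of a continuous deterministic function against $W^\eps$ is an almost sure limit of Riemann sums. Hence variation of constants gives a Borel map $\Xi$ such that
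\begin{equation}\label{rep}
\tX^\eps_T=\Psi_T\zeta+\Xi(W^\eps,Y)\quad\text{a.s.}
\end{equation}

\emph{Step 2 (Entropy bounds).} Put $\mu=\cL(\zeta,W^\eps,Y)$ and $\nu=\cL(\zeta)\otimes\W\otimes\cL(Y)$. By the chain rule and (F2),
\begin{align}
2D(\mu\|\nu)&=2D\big(\mu\,\|\,\cL(\zeta)\otimes\W\otimes\W\big)-2D\big(\cL(Y)\|\W\big)\notag\\
&\le\E\int_0^T\big(|w-\sigma^\top Z\tX^\eps|^2+|CX+\chi|^2-|C\hX+\chi|^2\big)dt\notag\\
&=\E\int_0^T\big(|w-\sigma^\top Z\tX^\eps|^2+|C\tX|^2\big)dt.\label{upper}
\end{align}
For a lower bound, let $g_t$ be the density of $N(0,P_t^\eps)$, so that $\zeta$ has density $g_0$. Define
\[
f(z,\omega,y)=\log\frac{g_T\big(\Psi_Tz+\Xi(\omega,y)\big)\det\Psi_T}{g_0(z)} .
\]
Integrating first in $z$ gives $\int e^f\,d\nu=1$. Therefore $D(\mu\|\nu)\ge\int f\,d\mu$. By \eqref{rep} and Liouville's formula, this says that
\begin{equation}\label{lower}
2D(\mu\|\nu)\ge2\int_0^T\tr(\cA+\Sigma Z)\,dt-h(T)+h(0),\qquad h(t)=\log\det P^\eps_t+\E|\tX_t^\eps|^2_{Z_t}.
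\end{equation}

\emph{Step 3 (Computation of $\dot h$).} The process $\Phi\zeta$ is centred, independent of $\cF_T$, and solves the homogeneous equation. Hence \eqref{moment} remains true with $\tX^\eps$ in place of $\tX$. Since $\dot Z+\cA^\top Z+Z\cA=-Z\Sigma Z+ZPMPZ$, we obtain
\begin{align*}
\frac d{dt}\E|\tX^\eps|_Z^2&=\E\big[|w|^2-|w-\sigma^\top Z\tX^\eps|^2+|CPZ\tX^\eps|^2-|Z^{1/2}K|^2\big]+\tr(Z\Sigma),\\
\frac d{dt}\log\det P^\eps&=2\tr\cA+\tr(Z\Sigma)-\tr(CPZPC^\top).
\end{align*}
Inserting these in \eqref{lower} and comparing with \eqref{upper} gives
\begin{equation}\label{epsineq}
\E\int_0^T|Z^{1/2}K|^2dt\le\E\int_0^T\big(|w|^2+|C\tX|^2+|CPZ\tX^\eps|^2-\tr(CPZPC^\top)\big)dt .
\end{equation}

\emph{Step 4 (Passage to the limit).} Write $P=\Phi\check P\Phi^\top$ with $\check P\succeq0$. Then
\[
PZ=\Phi\,\check P(\check P+\eps\,\mathrm{Id})^{-1}\Phi^{-1}.
\]
This matrix is bounded uniformly in $(t,\eps)$, and tends to $\mathrm{Id}$ as $\eps\to0$ for every $t>0$. We use Fatou's lemma on the left of \eqref{epsineq} and dominated convergence on the right:
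\[
\E\int_0^T|P^{-1/2}K|^2dt\le\E\int_0^T\big(|w|^2+2|C\tX|^2-\tr(CPC^\top)\big)dt .
\]
Finally, $\E|C\tX|^2=\E\tr(CK)$ and
\[
|P^{-1/2}(K-PC^\top)|^2=|P^{-1/2}K|^2-2\tr(CK)+\tr(CPC^\top).
\]
This proves \eqref{gainest}.
\end{proof}

\begin{rem}
The constant $1$ in \eqref{gainest} is sharp. Take $d=1$, $\cA=0$, $\sigma=C=1$ and $w=-g\tX$ with $g>0$. Then $P_t\to1$ and $V_t\to V$, where $2gV=1-V^2$. Per unit time, the two sides tend to $(1-V)^2$ and $(1-V)^2(1+V)^2/(4V)$. Their ratio tends to $1$ as $g\to0$.
\end{rem}

We next check that linear feedbacks are well posed. For continuous matrix functions $G$ and $K$, let $P^{G,K}$ solve
\[
\dot P=(A+BG-KC)P+P(A+BG-KC)^\top+\Sigma+KK^\top,\qquad P_0=0 .
\]
Let $P^G$ solve \eqref{ric} with $\cA=A+BG$. Then $P^G=P^{G,K}$ for $K=P^GC^\top$.

\begin{lem}\label{pos}
We have $P_t^{G,K}\succ0$ for $t>0$.
\end{lem}

\begin{proof}
Let $\dot\psi=-(A+BG-KC)^\top\psi$ with $\psi_t=y$. Then
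\[
y^\top P^{G,K}_ty=\int_0^t\big(|\sigma^\top\psi|^2+|K^\top\psi|^2\big)ds .
\]
If this vanishes, then $\sigma^\top\psi$ and $K^\top\psi$ vanish on $[0,t]$, and so does $B^\top\psi$ by \eqref{price}. Thus $\dot\psi=-A^\top\psi$, and $y=0$ by Assumption \ref{standing}-(ii).
\end{proof}

\begin{prop}\label{linear}
Let $L,\bar L,G$ be continuous. On any filtered space carrying $(W^1,W^2)$ there is exactly one admissible control with $u=L\hX+G\tX$ and $v=\bar L\hX$. It is adapted to $(W^1,W^2)$, and $V=P^G$.
\end{prop}

\begin{proof}
Put $P=P^G$, and solve the linear system
\begin{equation}\label{KB}
\begin{cases}
d\eta=(A+BG-PM)\eta\,dt+\sigma\,dW^1-PC^\top dW^2, &\eta_0=0,\\
dm=(A+\bar A+BL+\bar B\bar L)m\,dt+PC^\top(C\eta\,dt+dW^2), &m_0=x.
\end{cases}
\end{equation}
Define $X=m+\eta$, $dY=CX\,dt+dW^2$, and $dI=C\eta\,dt+dW^2=dY-Cm\,dt$. The second equation shows that $m$ is adapted to $\F^Y$ and to $\F^I$, so these filtrations coincide.

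The first equation gives $\E[\eta_t\eta_t^\top]=P_t$. It follows that $\E[\eta_tI_t^\top]$ solves a homogeneous linear equation, and so does $\E[\eta_tI_s^\top]$ for $t\ge s$. Both therefore vanish. All the processes are jointly Gaussian, so $\eta_t$ is independent of $\cF^Y_t$. Hence $m=\hX$ and $V=P$, and \eqref{sys} holds.

Conversely, an admissible control obeying the feedback satisfies \eqref{gen} with $\cA=A+BG$ and $w=0$. Theorem \ref{gain} gives $K=PC^\top$. By \eqref{FKK}, the pair $(\tX,\hX)$ solves \eqref{KB}.
\end{proof}

\section{The Riccati System}

The optimal gain affects the error covariance, which in turn affects the optimal gain. This leads to the forward-backward system
\begin{equation}\label{PS}
\begin{cases}
\phantom{-}\dot P=(A^0-\Lambda S)P+P(A^0-\Lambda S)^\top+\Sigma-PMP, & P_0=0,\\
-\dot S=(A^0-PM)^\top S+S(A^0-PM)+F-S\Lambda S, & S_T=H_1 .
\end{cases}
\end{equation}
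By Lemma \ref{pos}, every solution has $P_t\succ0$ for $t>0$.

\begin{prop}\label{exist}
If $F\succeq0$, then \eqref{PS} has a symmetric solution on $[0,T]$.
\end{prop}

\begin{proof}
In this proof $P^{G,K}$ and $P^G$ are formed with $A^0$ in place of $A$. This only shifts $G$, so Lemma \ref{pos} still applies. We minimize
\[
j(G,K)=\int_0^T\tr\big((F+G^\top RG)P^{G,K}\big)dt+\tr(H_1P_T^{G,K})
\]
over continuous pairs $(G,K)$, using two classical facts.

(a) The Kalman gain is optimal: $P^G\preceq P^{G,K}$. Hence $j(G,P^GC^\top)\le j(G,K)$.

(b) Let $S^K\succeq0$ solve the second equation of \eqref{PS} with $KC$ in place of $PM$, and put $G^K=-R^{-1}B^\top S^K$. Differentiating $\tr(S^KP^{G,K})$ gives
\[
j(G,K)=\int_0^T\tr\big(S^K(\Sigma+KK^\top)\big)dt+\int_0^T\tr\big((G-G^K)^\top R(G-G^K)P^{G,K}\big)dt .
\]

Take a minimizing sequence $(G_n,K_n)$. By (a) we may assume that $K_n=P^{G_n}C^\top$. For a constant $c$,
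\[
\frac d{dt}\tr P^{G_n}\le c\,(1+\tr P^{G_n})+\tr(G_n^\top RG_nP^{G_n}),
\]
and the integral of the last term is at most $j(G_n,K_n)$. By Gronwall's inequality the $K_n$ are uniformly bounded. Each $S^{K_n}$ lies between $0$ and the solution of its equation with the quadratic term removed. So the $S^{K_n}$ are uniformly bounded and uniformly Lipschitz.

Along a subsequence, $G_n'=G^{K_n}$ converges uniformly to some $G$. By (a) and (b),
\[
j(G_n',P^{G_n'}C^\top)\le j(G_n',K_n)\le j(G_n,K_n).
\]
By continuity, $(G,K)$ with $K=P^GC^\top$ minimizes $j$. Then (b) and Lemma \ref{pos} force $G=G^K$. Thus $(P^G,S^K)$ solves \eqref{PS}.
\end{proof}

The next proposition compares the weight $S$, which will measure the benefit of changing the filter gain, with the weight $P^{-1}$ of Theorem \ref{gain}.

\begin{prop}\label{barrier}
Under Assumption \ref{cross}, for every solution of \eqref{PS} there is $\varrho\in[0,1)$ such that $S_t\preceq\varrho\,\theta P_t^{-1}$ for $0<t\le T$.
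\end{prop}

\begin{proof}
Put $\Gamma=\theta P^{-1}-S$ on $(0,T]$. The first equation of \eqref{PS} gives
\[
\frac d{dt}P^{-1}=-P^{-1}(A^0-\Lambda S)-(A^0-\Lambda S)^\top P^{-1}-P^{-1}\Sigma P^{-1}+M .
\]
We combine this with the second equation and the identities
\begin{align*}
\theta P^{-1}\Lambda S+\theta S\Lambda P^{-1}-S\Lambda S&=\theta^2P^{-1}\Lambda P^{-1}-\Gamma\Lambda\Gamma,\\
\theta M-MPS-SPM&=\Gamma PM+MP\Gamma-\theta M.
\end{align*}
The result is $\dot\Gamma=-\Gamma\mathcal E-\mathcal E^\top\Gamma+\Delta$, where
\[
\mathcal E=A^0-PM+\tfrac12\Lambda\Gamma,\qquad \Delta=F-\theta M-\theta P^{-1}(\Sigma-\theta\Lambda)P^{-1}.
\]
If $\Psi$ is a fundamental matrix of $\mathcal E$ on $(0,T]$, then
\[
\frac d{dt}(\Psi^\top\Gamma\Psi)=\Psi^\top\Delta\Psi .
\]
By Assumptions \ref{standing}-(iii) and \ref{cross}, $\Delta\succeq0$ before $t_*$ and $\Delta\preceq0$ after $t_*$. So $\Psi^\top\Gamma\Psi$ is nondecreasing up to $t_*$ and nonincreasing afterwards.

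Near $t=0$ we have $\Gamma\succ0$, since $P_t\to0$ and $S$ is bounded. If $t_*<T$, then also $\Gamma_T=\theta P_T^{-1}\succ0$. Hence $\Gamma\succ0$ on $(0,T]$. The largest eigenvalue of $P^{1/2}SP^{1/2}$ is therefore less than $\theta$ on $[0,T]$. It is continuous and vanishes at $0$, and the claim follows.
\end{proof}

\section{Optimality of Linear Controls}

We first derive two identities, valid for every admissible control. The terminal conditions of $\Pi$ and $S$ are not used in them.

\begin{lem}\label{square1}
Let $\Pi$ solve the differential equation in \eqref{Pi}. Put $\alpha=u+R^{-1}B^\top\Pi X$ and $\beta=v+\bar R^{-1}\bar B^\top\Pi\hX$. Then
\begin{multline}\label{sq1}
\E\int_0^T\big(|X|_Q^2+|\tX|_{Q_1}^2+|u|_R^2+|v|_{\bar R}^2\big)dt+\E|X_T|^2_{\Pi_T}\\
=|x|^2_{\Pi_0}+\int_0^T\tr(\Pi\Sigma)\,dt+\E\int_0^T\big(|\alpha|_R^2+|\beta|_{\bar R}^2+|\tX|_F^2\big)dt .
\end{multline}
\end{lem}

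\begin{proof}
By orthogonality,
\[
\E[X^\top\Pi\bar A\hX]=\E[X^\top\Pi\bar AX-\tX^\top\Pi\bar A\tX],\qquad \E[X^\top\Pi\bar Bv]=\E[\hX^\top\Pi\bar Bv].
\]
It\^o's formula and \eqref{Pi} then give
\[
\frac d{dt}\E|X|_\Pi^2=\tr(\Pi\Sigma)+\E\big[-|X|_Q^2+|X|^2_{\Pi(\Lambda+\bar\Lambda)\Pi}-2\tX^\top\Pi\bar A\tX+2X^\top\Pi Bu+2\hX^\top\Pi\bar Bv\big].
\]
Split $\E|X|^2_{\Pi\bar\Lambda\Pi}$ into the contributions of $\hX$ and $\tX$, add the running cost, and complete the squares.
\end{proof}

In terms of $\alpha$, the system has the form \eqref{gen} with $\cA=A^0$ and $\sigma w=B\alpha$.

\begin{lem}\label{square2}
Let $(X,Y)$ satisfy \eqref{gen} with $\cA=A^0$ and $\sigma w=B\alpha$, where $\alpha\in L^2_\F$. Let $P$ be continuous and symmetric, and let the symmetric function $S$ solve the second differential equation in \eqref{PS}. Put
\[
\delta=\alpha+R^{-1}B^\top S\tX,\qquad \Theta=(V-P)C^\top .
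\]
Then $(X,Y)$ also satisfies \eqref{gen} with $\cA=A^0-\Lambda S$ and $w=\sigma^+B\delta$, and
\begin{multline}\label{sq2}
\E\int_0^T\big(|\alpha|_R^2+|\tX|_F^2\big)dt+\E|\tX_T|^2_{S_T}\\
=\int_0^T\tr\big(S(\Sigma+PMP)\big)dt+\E\int_0^T\big(|\delta|_R^2-\tr(\Theta^\top S\Theta)\big)dt .
\end{multline}
\end{lem}

\begin{proof}
The first claim follows from $B\alpha=B\delta-\Lambda SX+\Lambda S\hX$, the last term being absorbed in $\phi$. For $\cA=A^0-\Lambda S$ we have
\[
\dot S+\cA^\top S+S\cA=MPS+SPM-F-S\Lambda S .
\]
Also $\E[\tX^\top(MPS+SPM)\tX]=2\E\tr(K^\top SPC^\top)$. So \eqref{moment} with $Z=S$ becomes
\[
\frac d{dt}\E|\tX|_S^2=\E\big[2\tX^\top SB\delta-|\tX|^2_{F+S\Lambda S}-\tr(\Theta^\top S\Theta)\big]+\tr\big(S(\Sigma+PMP)\big).
\]
It remains to use $|\alpha|_R^2=|\delta|_R^2-2\tX^\top SB\delta+|\tX|^2_{S\Lambda S}$ and integrate.
\end{proof}

The term $-\tr(\Theta^\top S\Theta)$ is the possible profit from signalling. It is absent when the controls are adapted to $Y$, and it is the reason why \eqref{sq2} alone does not prove optimality. We can now prove the main theorem.

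\begin{thm}\label{main}
Suppose that Assumptions \ref{standing} and \ref{cross} hold, and let $(P,S)$ solve \eqref{PS}. Then the linear feedback
\begin{equation}\label{opt}
u=-R^{-1}B^\top\big(\Pi X+S(X-\hX)\big),\qquad v=-\bar R^{-1}\bar B^\top\Pi\hX
\end{equation}
is the unique optimal admissible control. Its filter is the Kalman--Bucy filter with covariance $P$, and its cost is
\[
J^*=|x|^2_{\Pi_0}+\int_0^T\tr\big((\Pi+S)\Sigma+SPMP\big)dt .
\]
More precisely, there is $\varrho<1$ such that every admissible control satisfies
\begin{equation}\label{gap}
J\ge J^*+\E\int_0^T\big((1-\varrho)|\delta|_R^2+|\beta|^2_{\bar R}\big)dt,
\end{equation}
where $\delta$ and $\beta$ are the differences between the two sides of the equations in \eqref{opt}.
\end{thm}

\begin{proof}
A solution $(P,S)$ exists by Proposition \ref{exist}. Lemmas \ref{square1} and \ref{square2} give
\[
J=J^*+\E\int_0^T\big(|\delta|_R^2+|\beta|_{\bar R}^2-\tr(\Theta^\top S\Theta)\big)dt .
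\]
The first equation of \eqref{PS} is \eqref{ric} for $\cA=A^0-\Lambda S$. We apply, in turn, Proposition \ref{barrier}, Theorem \ref{gain} and \eqref{price}:
\[
\E\int_0^T\tr(\Theta^\top S\Theta)\,dt\le\varrho\theta\,\E\int_0^T|P^{-1/2}\Theta|^2dt\le\varrho\theta\,\E\int_0^T|\sigma^+B\delta|^2dt\le\varrho\,\E\int_0^T|\delta|_R^2dt .
\]
This proves \eqref{gap}.

By Proposition \ref{linear}, the feedback \eqref{opt} defines an admissible control with $V=P$. For this control $\delta$, $\beta$ and $\Theta$ vanish, so its cost is $J^*$. By \eqref{gap}, every optimal control obeys \eqref{opt}. Proposition \ref{linear} then determines it pathwise from $(W^1,W^2)$.
\end{proof}

In dimension one the single-crossing condition comes for free.

\begin{cor}\label{scalar}
Let $d=1$, let the coefficients be constant with $B\ne0$, $\sigma\neq0$ and $\bar A\le0$, and let $H=H_1=0$. Then, for all values of the other parameters and every $T>0$, the linear feedback \eqref{opt} is the unique optimal control.
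\end{cor}

\begin{proof}
Take $\theta=\Sigma/\Lambda$. The function $\Pi\ge0$ solves an autonomous scalar equation with $\Pi_T=0$, so it is nonincreasing in $t$. Hence $F=Q_1+\bar\Lambda\Pi^2-2\bar A\Pi$ is nonnegative and nonincreasing. So $F-\theta M$ changes sign at most once, from positive to negative, and Assumption \ref{cross} holds.
\end{proof}

\begin{rem}
Let $d$ be arbitrary, let the coefficients be constant with $(A,\sigma)$ controllable, and let $\bar A=0$. Suppose that the noise enters through the actuator, in the sense that $\Sigma=\theta\Lambda$. Then Assumption \ref{cross} holds in each of the following cases.

(i) $Q_1\succeq\theta M$, with arbitrary terminal costs. Replacing $R$ by $rR$ replaces $\theta$ by $r\theta$. So this case covers every $Q_1\succ0$ once the informed control is cheap enough, which is the regime where nonlinear controls win in \cite{W}.

(ii) $\bar B=0$, $H_1=0$, and $Q_1$ is any nonnegative multiple of $M$. Here the observer wants to estimate the measured output $CX$.
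\end{rem}

\section{A System of $N$ Agents}

We now consider $N$ agents with scalar states and constant coefficients:
\begin{equation}\label{Nsys}
\begin{cases}
dX^i=\big(a_iX^i+b_iu^i+(\bar A\hX+\bar Bv)_i\big)dt+\sigma_i\,dW^{1,i},\\
dY^i=c_iX^i\,dt+dW^{2,i},\qquad 1\le i\le N .
\end{cases}
\end{equation}
This is \eqref{sys} with diagonal $A,B,\sigma,C$, and we take $R=\operatorname{diag}(r_i)$. We assume that $b_i\sigma_ic_i\ne0$ and $Q\succ0$. The matrices $\bar A$, $\bar B$, $Q$, $Q_1$ and $\bar R$ may couple the agents in any way. For example, if all entries of $\bar A$ equal $\bar a/N$, the agents interact through the empirical mean of the estimates $\hX^j$.

A control is \emph{decentralized} if it is admissible on every $[0,T]$ and each $u^i$ is progressive for the filtration $\F^i$ generated by $(X^i,Y)$. Its cost is
\[
\bar J=\limsup_{T\to\infty}\frac1T\,\E\int_0^T\big(|X|_Q^2+|\tX|^2_{Q_1}+|u|_R^2+|v|_{\bar R}^2\big)dt .
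\]
Since $B$ is invertible and $Q\succ0$, the differential equation in \eqref{Pi} has a constant solution $\Pi\succ0$ for which $A+\bar A-(\Lambda+\bar\Lambda)\Pi$ is Hurwitz. Define $F$ by \eqref{F}, and put
\[
\lambda_i=b_i^2/r_i,\qquad \theta_i=\sigma_i^2/\lambda_i,\qquad a_i^0=a_i-\lambda_i\Pi_{ii},\qquad f_i=F_{ii}+\sum_{j\ne i}\lambda_j\Pi_{ij}^2 .
\]
The numbers $f_i$ may have either sign. The following lemma replaces Propositions \ref{exist} and \ref{barrier}.

\begin{lem}\label{alg}
For each $i$ there are $p_i>0$ and $s_i\in\mathbb R$ such that $s_ip_i\le\theta_i$ and
\begin{equation}\label{ARE}
2(a_i^0-\lambda_is_i)p_i+\sigma_i^2-c_i^2p_i^2=0,\qquad 2(a_i^0-c_i^2p_i)s_i+f_i-\lambda_is_i^2=0 .
\end{equation}
\end{lem}

\begin{proof}
Drop the index and write $s=\theta\mu/p$. The first equation says that
\[
\mu=\mu(p):=\frac{\sigma^2+2a^0p-c^2p^2}{2\sigma^2}.
\]
Given this, the second equation is equivalent to
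\[
g(p):=\sigma^2\mu(1-\mu)+p^2(c^2\mu-f/\theta)=0 .
\]
We need a positive zero of $g$ at which $\mu\le1$. We have $g(0)=\sigma^2/4$, and $g(p)\to-\infty$ as $p\to\infty$. If $\mu\le1$ on $(0,\infty)$, any positive zero will do.

Otherwise $\mu>1$ exactly on an interval $(p_-,p_+)$ with $p_->0$, and $g(p_\pm)=p_\pm^2(c^2-f/\theta)$. If $f\ge\theta c^2$, there is a zero in $(0,p_-]$. If $f<\theta c^2$, there is a zero in $(p_+,\infty)$.
\end{proof}

\begin{thm}\label{agents}
For every $N$ and all coefficients as above, the linear feedback
\begin{equation}\label{Nopt}
u^i=-\frac{b_i}{r_i}\Big((\Pi\hX)_i+(\Pi_{ii}+s_i)(X^i-\hX^i)\Big),\qquad v=-\bar R^{-1}\bar B^\top\Pi\hX
\end{equation}
minimizes $\bar J$ over all decentralized controls. The minimum is
\[
\bar J^*=\tr(\Pi\Sigma)+\sum_{i=1}^Ns_i(\sigma_i^2+c_i^2p_i^2).
\]
\end{thm}

\begin{proof}
\emph{Step 1 (Conditional independence).} Fix a decentralized control and a time $t$. The process $\big((X^i-x_i)/\sigma_i,\,Y^i\big)_{i\le N}$ is a Brownian motion with drift. The drift of its $i$-th pair of components is a nonanticipating functional of $(X^i,Y)$. By (F3), its density on $[0,t]$ with respect to $\W$ is a product of $N$ factors, of which the $i$-th depends only on $(X^i,Y)$. Hence the paths $X^1,\dots,X^N$ on $[0,t]$ are conditionally independent given $\cF^Y_t$. (A similar fact is used in discrete time in \cite{AON}.) In particular,
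\begin{equation}\label{ci}
\E[\tX^j_t|\cF^i_t]=0\qquad\text{for }j\ne i .
\end{equation}
Now apply (F1) to $\big((X^i-x_i)/\sigma_i,\,Y\big)$. It shows that $W^{1,i}$, $W^{2,i}$ and the processes $Y^j-\int_0^\cdot c_j\hX^j\,dt$, $j\neq i$, form an $\F^i$-Brownian motion. So, in the filtration $\F^i$, the pair $(X^i,Y)$ is a system of the form \eqref{gen} with a scalar state. Its matrix $C$ is $c_i$ times the $i$-th coordinate vector, and $\chi^j=c_j\hX^j\mathbf 1_{\{j\ne i\}}$.

\emph{Step 2 (The cost identity).} With $\alpha$ as in Lemma \ref{square1}, write
\[
\alpha^i=\alpha^i_\circ+\frac{b_i}{r_i}\sum_{j\ne i}\Pi_{ij}\tX^j,\qquad \alpha^i_\circ=u^i+\frac{b_i}{r_i}\big((\Pi\hX)_i+\Pi_{ii}\tX^i\big).
\]
The process $\alpha^i_\circ$ is $\F^i$-progressive, so \eqref{ci} gives
\[
\E\big[|\alpha|_R^2+|\tX|_F^2\big]=\sum_i\E\big[r_i(\alpha_\circ^i)^2+f_i(\tX^i)^2\big].
\]
The drift of $X^i$ is $a_i^0X^i+b_i\alpha^i_\circ$ plus an $\F^Y$-progressive term. We may therefore apply Lemma \ref{square2} to each agent, with $P=p_i$ and $S=s_i$. Put $\delta^i=\alpha^i_\circ+(b_i/r_i)s_i\tX^i$ and $V^i=V_{ii}$, and let $J_T$ be the expected running cost on $[0,T]$. Together with Lemma \ref{square1}, we obtain
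\begin{multline}\label{Nid}
J_T=T\bar J^*+|x|_\Pi^2-\E|X_T|_\Pi^2-\sum_is_i\,\E(\tX^i_T)^2+\E\int_0^T|\beta|^2_{\bar R}\,dt\\
+\sum_i\E\int_0^T\big(r_i(\delta^i)^2-s_ic_i^2(V^i-p_i)^2\big)dt .
\end{multline}

\emph{Step 3 (The lower bound).} Let $P^i$ solve
\[
\dot P^i=2(a_i^0-\lambda_is_i)P^i+\sigma_i^2-c_i^2(P^i)^2,\qquad P^i_0=0 .
\]
By \eqref{ARE}, $P^i_t$ increases to $p_i$ exponentially fast. Hence $s_i^+:=\max(s_i,0)\le\theta_i/p_i\le\theta_i/P_t^i$. Theorem \ref{gain}, with $w=b_i\delta^i/\sigma_i$, gives
\[
s_i^+c_i^2\,\E\int_0^T(V^i-P^i)^2dt\le r_i\,\E\int_0^T(\delta^i)^2dt .
\]
We may assume that $\bar J<\infty$. Since $Q,R\succ0$, we then have $\E\int_0^T(|X|^2+|u|^2)dt=O(T)$, so the right-hand side is $O(T)$. As $P^i-p_i\in L^2(0,\infty)$, Minkowski's inequality allows us to replace $P^i$ by $p_i$ at the price of an error $O(\sqrt T)$. Thus \eqref{Nid} gives, for a constant $c$ and large $T$,
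\[
J_T\ge T\bar J^*-c\sqrt T-c\,\E|X_T|^2 .
\]
Since $\int_0^T\E|X_t|^2dt=O(T)$, there are times $T_n\to\infty$ along which $\E|X_{T_n}|^2$ is bounded. Hence $\bar J\ge\bar J^*$.

\emph{Step 4 (Attainment).} By Proposition \ref{linear}, the feedback \eqref{Nopt} is admissible, with $V=\operatorname{diag}(P^i)$. It is decentralized, and $\beta=\delta^i=0$. The filter $\hX$ has a Hurwitz drift matrix and a bounded gain, so $\E|X_T|^2$ is bounded. Now \eqref{Nid} gives $J_T=T\bar J^*+O(1)$.
\end{proof}

\section{Counterexamples}

We finally show that neither the condition $H_1=0$ nor the equality $\theta\Lambda=\Sigma$ can be dropped from Assumption \ref{cross}. Call an admissible control \emph{Gaussian} if $(X,Y)$ is a Gaussian process. This class contains all affine strategies, with arbitrary memory and added Gaussian noise. For a Gaussian control $V$ is deterministic, and \eqref{moment} becomes
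\begin{equation}\label{gaussV}
\dot V=AV+VA^\top+\Sigma-VMV+B\,\E[u\tX^\top]+\E[\tX u^\top]B^\top,\qquad V_0=0 .
\end{equation}
The nonlinear controls below quantize the state, as in \cite{W,MS,PS}. They do so at a small scale, where it is cheap, and let an unstable mode amplify the result. In this section $c$ denotes absolute constants.

\begin{thm}\label{counter}
Let $\eps>0$ be small, $\sigma=\eps^4$ and $T=\eps^{-8}$. Consider
\[
dX=(X+u)\,dt+\sigma\,dW^1,\qquad dY=X\,dt+dW^2,\qquad X_0=Y_0=0 .
\]

{\rm(i)} Let $J=\E\big[\int_0^Tu^2dt+\tX_T^2\big]$. Then $J\ge1$ for every Gaussian control, whereas $\inf J\le c\,\eps^2$.

{\rm(ii)} Add a second state variable $dZ=-\eps Z\,dt+\sqrt{2\eps}\,dW^0$, $Z_0=0$, with $W^0$ an independent Brownian motion. Put $\tilde Z=Z-\hat Z$ and
\[
J=\E\int_0^T\big(5\eps^{-1}u^2+5\eps^7\tX^2+\tilde Z^2\big)dt .
\]
Then $J\ge T/2$ for every Gaussian control, whereas $\inf J\le c\,T\eps\log(1/\eps)$.
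\end{thm}

Both examples satisfy Assumption \ref{standing}. In (i), with $\theta=\sigma^2$ and $t_*=0$, Assumption \ref{cross} holds except that $H_1\ne0$. In (ii), with $\theta=5\eps^7$ and $t_*=T$, it holds except that $\theta\Lambda\ne\Sigma$.

\begin{proof}
\emph{Step 1 (Gaussian controls in {\rm(i)}).} Put $U=(\E u^2)^{1/2}$, $p=\E\tX^2$ and $\gamma_1=\E[u\tX]$, so that $|\gamma_1|\le\sqrt p\,U$. By \eqref{gaussV},
\begin{equation}\label{peq}
\dot p=p(2-p)+2\gamma_1+\sigma^2\ge p(1-p)+\sigma^2-U^2 .
\end{equation}
If $p_T\ge1$, then $J\ge1$. Otherwise let $t_0$ be the last time at which $p=1$, or $t_0=0$ if there is none. On $[t_0,T]$ we have $\dot p\ge\sigma^2-U^2$. Since $\sigma^2T=1$, this gives $J\ge p_{t_0}+\sigma^2(T-t_0)\ge1$.

\emph{Step 2 (Gaussian controls in {\rm(ii)}).} Put also $m=\E[\tX\tilde Z]$, $n=\E\tilde Z^2$ and $\gamma_2=\E[u\tilde Z]$. Then $n\le1$, $|m|\le\sqrt p$ and $|\gamma_2|\le U$. Besides \eqref{peq}, equation \eqref{gaussV} gives
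\[
\dot m=(1-\eps-p)m+\gamma_2,\qquad \dot n=2\eps(1-n)-m^2 .
\]
Let $k=\sqrt p\,(2-p)^+$, and write $\int$ for the integral over $[0,T]$. Multiply the equality in \eqref{peq} by $(2-p)^+$ and use $\int(2-p)^+\dot p\le2$. This yields $\int k^2\le2+2\int kU$, and hence $\int k^2\le4+4\int U^2$.

Next, $m\dot m\le-m^2+|m|(k+U)$ and $\int m\dot m\ge0$. Therefore
\[
\int m^2\le\int(k+U)^2\le8+10\int U^2 .
\]
Finally, $2\eps\int(1-n)=n_T+\int m^2\le9+10\int U^2$. It follows that
\[
J\ge\int n+5\eps^{-1}\int U^2\ge T-\frac9{2\eps}\ge\frac T2 .
\]

\emph{Step 3 (A signalling block).} Let $\ell=3\log(1/\eps)$. Fix a time $t_0$ and an $\cF_{t_0}$-measurable variable $\rho$, and put $t_1=t_0+1+\ell$. On $(t_0,t_0+1]$ let $u$ be the constant in $[0,\eps/(e-1))$ for which
\[
\kappa:=eX_{t_0}+(e-1)u\in\rho+\eps\mathbb Z .
\]
On $(t_0+1,t_1]$ let $u=0$. Then
\begin{equation}\label{block}
X_t=e^{t-t_0-1}\Big(\kappa+\sigma\int_{t_0}^te^{t_0+1-s}dW^1_s\Big),\qquad t_0+1\le t\le t_1,
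\end{equation}
and the stochastic integral has variance at most $e^2/2$. The observer can compute
\[
\kappa^Y=\frac{Y_{t_1}-Y_{t_1-1}}{e^\ell-e^{\ell-1}} .
\]
By \eqref{block}, $\kappa^Y-\kappa$ is a centred Gaussian variable with standard deviation at most $c(\sigma+e^{-\ell})\le c\eps^3$.

\emph{Step 4 (The nonlinear control in {\rm(i)}).} Use one block, with $\rho=0$ and $t_1=T$, and no control before it. Its energy is at most $\eps^2$. Let $\kappa'$ be a point of $\eps\mathbb Z$ nearest to $\kappa^Y$. Then
\[
|\kappa'-\kappa|\le2|\kappa^Y-\kappa|\,\mathbf 1_{\{|\kappa^Y-\kappa|\ge\eps/2\}},
\]
so $\E|\kappa'-\kappa|^2\le16\eps^{-2}\E|\kappa^Y-\kappa|^4\le c\eps^{10}$. By \eqref{block},
\[
\E\tX_T^2\le\E|X_T-e^\ell\kappa'|^2\le c\eps^{-6}(\eps^{10}+\sigma^2)\le c\eps^2 .
\]

\emph{Step 5 (The nonlinear control in {\rm(ii)}).} Use consecutive blocks from time $0$, with $\rho=\eps^2Z_{t_0}/(2\pi)$ in the block that starts at $t_0$. Then $\sin(2\pi\kappa/\eps)=\sin(\eps Z_{t_0})$, so
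\[
\big|\eps^{-1}\sin(2\pi\kappa^Y/\eps)-Z_{t_0}\big|\le2\pi\eps^{-2}|\kappa^Y-\kappa|+\eps^2|Z_{t_0}|^3/6 .
\]
The right-hand side has $L^2$ norm at most $c\eps$. Use this estimate of $Z$ during the following block, and use the estimate $0$ during the first block. Since $\E|Z_t-Z_s|^2\le c\eps|t-s|$, we get $\E\tilde Z_t^2\le c\eps\ell$ for all $t$.

To bound $\tX$, let $dz=z\,dt+2(dY-z\,dt)$ with $z_0=0$. Then
\[
d(X-z)=\big(u-(X-z)\big)dt+\sigma\,dW^1-2\,dW^2 .
\]
As $|u|\le\eps$, we have $\E\tX_t^2\le\E(X_t-z_t)^2\le c$. Adding the three parts of the cost gives $J\le cT\eps\ell$.
\end{proof}

\end{document}
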